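\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newtheorem{thm}{THEOREM}
\newtheorem{prop}{PROPOSITION}
\newtheorem{cor}{COROLLARY}
\theoremstyle{remark}
\newtheorem{rem}{REMARK}
\begin{document}

\title{A Criterion for the Factorization Property of Random Integral Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\footnotesize\textbf{ABSTRACT.} We determine the random integral
mappings $\nu\mapsto\mathcal{L}(\int h\,dY_\nu)$ for which the factorization
theorem of Iksanov, Jurek and Schreiber holds. Consider the laws $\nu$ whose
convolution with their own image stays in the range of the mapping. Apart from
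explicit purely atomic exceptions, these laws are described by a second random
integral if and only if a resolvent equation has a nonnegative solution. The
only hypothesis is that $h\in L^p$ for some $0\le p\le2$, and it cannot be
omitted. For a selfdecomposable law dilated by $c$ and convolved with its
background driving law, the description exists exactly when
$e^{-1/e}\le c\le1$. There is no such description for the mappings that
generate the higher Urbanik classes or the Thorin class.

\medskip
MSC\,2020 \textit{subject classifications.} Primary 60E07; secondary 60G51,
60H05, 43A05.}
\end{quote}

\medskip
Abbreviated title:
\begin{center}
FACTORIZATION OF RANDOM INTEGRALS
\end{center}

\bigskip
Many classes of infinitely divisible laws are ranges of random integral
mappings. The best known are the selfdecomposable laws $L$, obtained from
$\I(\nu)=\mathcal{L}(\int_0^\infty e^{-s}dY_\nu(s))$, and the
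s-selfdecomposable laws $\mathcal{U}$, obtained from
$\J(\nu)=\mathcal{L}(\int_0^1s\,dY_\nu(s))$. Iksanov, Jurek and Schreiber
(2004) proved that $\I(\nu)\ast\nu\in L$ if and only if $\nu\in\mathcal{U}$.
Thus a question about the range of one mapping is answered by the range of
another. We ask for which mappings this happens.

The earlier results go in one direction. Jurek (2008) showed that every law in
$L$ has the form $\I(\nu)\ast\nu$. Czy\.zewska-Jankowska and Jurek (2011)
proved the analogous factorization theorem for the classes $\mathcal{U}_\beta$,
where the second class is $\mathcal{U}_{2\beta}$. The closest work is Jurek
(2012), Proposition 8. It shows, for a general mapping and under a condition
on supports, that the case $a=1$ of equation (\ref{res}) below is
\textit{sufficient} for a factorization. Our main result is that this equation
is also \textit{necessary}. To our knowledge no converse was known, and no
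classical mapping had been shown to lack a factorization theorem.

Section 1 describes random integral mappings through their kernels. Section 2
contains the criterion (Theorem 1) and the rigidity property of convolutions
behind it (Proposition 1). It then identifies the kernels and weights that
satisfy the criterion (Theorem 2) and gives the sharp two-parameter form of the
theorem for the class $L$ (Corollary 1). In Section 3 we decide the question
for several classical mappings, and show by an example that the criterion is
false without our moment hypothesis.

We work on an arbitrary separable Banach space, although the converse is new
already on the real line. The integrand may be unbounded and may change sign.
We also do not assume that the mapping is one-to-one. Injectivity was used in
the original proof for $L$, but it can fail in general; cf. Barndorff-Nielsen,
Rosi\'nski and Thorbj\o rnsen (2008) and Jacobsen, Mikosch, Rosi\'nski and
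Samorodnitsky (2009).

\medskip
\textbf{1. Introduction and notation.} Let $E\ne\{0\}$ be a real separable
Banach space and $ID$ the set of infinitely divisible laws on $E$. We write
$\nu=[b,R,M]$ for the law with shift $b$, Gaussian covariance $R$ and L\'evy
measure $M$. Further, $Y_\nu$ is a L\'evy process with
$\mathcal{L}(Y_\nu(1))=\nu$, $T_c$ is the dilation $x\mapsto cx$, and
$ID_{\log}$ consists of the laws in $ID$ that integrate $\log(1+\|x\|)$. L\'evy
measures are finite outside each neighborhood of zero, and a measure dominated
by a L\'evy measure is a L\'evy measure; cf. Araujo and Gin\'e (1980), Chapter 3.

Let $G=\Rset\setminus\{0\}$ be the multiplicative group. Convolution on $G$ is
denoted by $\star$, while $\ast$ is reserved for $E$. A \textit{kernel} is a
nonzero, nonnegative, $\sigma$-finite measure on $G$. Its moments
\[
m_s(\tau)=\int_G|t|^s\,\tau(dt)\qquad\text{satisfy}\qquad
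m_s(\sigma\star\tau)=m_s(\sigma)\,m_s(\tau).
\]
Put $\omega=\frac12(\delta_1+\delta_{-1})$. A measure $\tau$ is
\textit{symmetric} if $\omega\star\tau=\tau$.

The kernel of a random integral $\int h(s)\,dY_\nu(r(s))$, with $r$
nondecreasing, is the restriction $\tau$ to $G$ of the image of $dr$ under $h$.
If $\nu=[b,R,M]$ has L\'evy exponent $\Phi$, then the integral has L\'evy
exponent
\begin{equation}\label{exp}
y\mapsto\int_G\Phi(ty)\,\tau(dt),\qquad y\in E',
\end{equation}
Gaussian covariance $m_2(\tau)R$, and L\'evy measure
\[
(\tau M)(A)=\int_GM(t^{-1}A)\,\tau(dt);
\]
cf. Sato (2007) and Jurek (2012). Our standing hypothesis is
\begin{equation}\label{mom}
m_p(\tau)<\infty\quad\text{for some }p\in[0,2].
\end{equation}
It says that $h\in L^p(dr)$, where $p=0$ means that $\{h\ne0\}$ has finite
measure. It holds whenever $h$ can be integrated against Brownian motion.

Following the essential integrals of Sato (2007), we disregard shifts and write
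$\simeq$ for equality of laws up to a shift. Remark 1 restores them. Put
\[
X_\nu=(R,M),\qquad \tau X_\nu=(m_2(\tau)R,\ \tau M),
\]
where $R$ is viewed as a quadratic form, infinite values are allowed, and
$\infty\cdot0=0$. By Tonelli's theorem,
\[
(\sigma+\tau)X=\sigma X+\tau X,\qquad \sigma(\tau X)=(\sigma\star\tau)X.
\]
The \textit{domain} $\D_\tau$ consists of the $\nu\in ID$ such that
$\tau X_\nu=X_\mu$ for some $\mu\in ID$. We then write $\mu\simeq\I_\tau(\nu)$,
and the \textit{range} $\Ra_\tau$ is the set of all such $\mu$. Neither set
changes if $\tau$ is replaced by $k\delta_c\star\tau$ with $k>0$, $c\in G$. If
$\sigma\le\tau$, then $\D_\tau\subset\D_\sigma$.

Let $\lambda_\beta(dt)=t^{\beta-1}1_{(0,1)}(t)\,dt$, so that
$m_s(\lambda_\beta)=1/(s+\beta)$ for $s>-\beta$. The kernels of $\I$ and $\J$
are $\lambda_0$ and $\lambda_1$, and
\[
\D_{\lambda_0}=ID_{\log},\quad \Ra_{\lambda_0}=L,\quad
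\D_{\lambda_1}=ID,\quad \Ra_{\lambda_1}=\mathcal{U};
\]
cf. Jurek and Vervaat (1983) and Jurek (1985). Finally, for a weight $a>0$ let
\[
\F_a(\tau)=\{\nu\in\D_\tau:\ \I_\tau(\nu)^{\ast a}\ast\nu\in\Ra_\tau\}.
\]
In this notation the theorem of Iksanov, Jurek and Schreiber reads
$\F_1(\lambda_0)=\Ra_{\lambda_1}\cap\D_{\lambda_0}$.

\medskip
\textbf{2. A criterion for the factorization property.} We look for all $\tau$
and $a$ that admit a kernel $\sigma$ with
\begin{equation}\label{fac}
\F_a(\tau)=\Ra_\sigma\cap\D_\tau .
\end{equation}
Nothing is assumed about $\sigma$ in advance. In particular, (\ref{fac}) is only
an equality of classes, and prescribes no relation between the driving laws.

\begin{thm}
Let $\tau$ be a kernel satisfying (\ref{mom}), and let $a>0$.

\emph{(a)} Suppose that $\tau$ is not purely atomic. Then (\ref{fac}) holds for
some kernel $\sigma$ if and only if there is a kernel $\sigma_a$ such that
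\begin{equation}\label{res}
\sigma_a+a\,\sigma_a\star\tau=\tau .
\end{equation}
In that case $\sigma_a$ is unique, the kernels satisfying (\ref{fac}) are
exactly $k\delta_c\star\sigma_a$ with $k>0$, $c\in G$, and for
$\nu,\rho\in\D_\tau$,
\begin{equation}\label{expl}
\I_\tau(\nu)^{\ast a}\ast\nu\simeq\I_\tau(\rho)\quad\text{iff}\quad
\nu\simeq\I_{\sigma_a}(\rho).
\end{equation}

\emph{(b)} Suppose that $\tau$ is purely atomic. Then (\ref{fac}) holds for some
$\sigma$ if and only if either (\ref{res}) has a solution, or there is a kernel
$\kappa$ such that
\begin{equation}\label{triv}
\tau\star\kappa=\varepsilon+a\tau,
\end{equation}
where $\varepsilon=\delta_1$, or $\varepsilon=\omega$ and $\tau$ is symmetric.
Under (\ref{triv}), $\F_a(\tau)$ consists of all laws in $\D_\tau$,
respectively of all those with a symmetric L\'evy measure.
\end{thm}

The necessity rests on the next proposition, which is proved after the theorem.
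Functions in $L^1(G)$ are identified with signed measures by means of Haar
measure.

\begin{prop}
Let $\sigma$ and $\kappa$ be probability measures on $G$. Let $\C$ be the set
of real $f\in L^1(G)$ such that $\sigma\star f=\sigma\star q$ for some finite
nonnegative measure $q$. Assume that, for every real $f\in L^1(G)$,
\begin{equation}\label{key}
\sigma\star f\ge0\ \text{ and }\ \kappa\star f\in\C\quad\text{imply}\quad f\in\C.
\end{equation}
If $\sigma$ is not symmetric, then $\sigma$ or $\kappa$ is a point mass. If
$\sigma$ is symmetric, then $\sigma$ or $\kappa$ is carried by a set $\{c,-c\}$.
\end{prop}

\textit{Proof of Theorem 1. Sufficiency.} This is the calculation of Jurek
(2012), arranged so that it needs neither injectivity nor (\ref{mom}). Let
$\sigma$ solve (\ref{res}). Take $\nu\in\D_\tau$ and $\rho\in ID$, and put
$X=X_\nu$, $Z=X_\rho$. We claim that
\begin{equation}\label{pairs}
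X+a\tau X=\tau Z\quad\text{iff}\quad X=\sigma Z.
\end{equation}
If $X=\sigma Z$, then $X+a\tau X=(\sigma+a\sigma\star\tau)Z=\tau Z$.
Conversely, applying $\sigma$ to the left equality gives
$\tau X=(\sigma\star\tau)Z$. Hence
\[
X+a(\sigma\star\tau)Z=\tau Z=\sigma Z+a(\sigma\star\tau)Z.
\]
The common term equals $a\tau X$, which consists of a finite quadratic form and
a L\'evy measure. It can therefore be cancelled, and (\ref{pairs}) follows. This
proves (\ref{fac}) and (\ref{expl}).

Next we show that (\ref{triv}) forces $\tau$ to be purely atomic. The atomic part
of a convolution is the convolution of the atomic parts. Denoting these by a
subscript $d$, we get from (\ref{triv})
\[
m_p(\tau)\,(m_p(\kappa)-a)=1=m_p(\tau_d)\,(m_p(\kappa_d)-a).
\]
Both factors on the right are positive and do not exceed the corresponding
factors on the left. So $\tau=\tau_d$.

Now assume (\ref{triv}), and let $\nu\in\D_\tau$ satisfy $\varepsilon X=X$. Then
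$X+a\tau X=\tau(\kappa X)$. Since $\tau$ has an atom, this pair dominates a
multiple of a dilation of $\kappa X$. Thus $\nu\in\D_\kappa$, and
$\nu\in\F_a(\tau)$. On the other hand, if $\tau$ is symmetric, then
$M+a\tau M=\tau N$ forces $M$ to be symmetric. Therefore (\ref{fac}) holds with
$\sigma=\varepsilon$.

\textit{Necessity.} Assume (\ref{fac}), and put $\alpha=\delta_1+a\tau$. Let
$\M_p$ be the cone of nonnegative measures $\eta$ on $G$ with
$m_p(\eta)<\infty$. Fix a unit vector $z\in E$, and let $\eta^z$ be the image of
$\eta$ under $t\mapsto tz$. For $\eta\in\M_p$ this is a L\'evy measure, and
$[0,0,\eta^z]\in\D_\tau$.

Suppose that $0\ne\eta\in\M_p$ and $\eta^z=\gamma N$, for a kernel $\gamma$ and a
L\'evy measure $N$. The complement of the line $\Rset z$ is invariant under
dilations, so $N$ gives it no mass. Hence $N=\xi^z$ with $\gamma\star\xi=\eta$,
and taking moments shows that $\gamma,\xi\in\M_p$. Consequently, (\ref{fac})
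applied to the laws $[0,0,\eta^z]$ says that for $\eta\in\M_p$,
\begin{equation}\label{cone}
\alpha\star\eta\in\tau\star\M_p\quad\text{iff}\quad\eta\in\sigma\star\M_p .
\end{equation}
The left condition holds for $\eta=\tau$, which shows in particular that
$\sigma\in\M_p$. The right condition then holds for $\eta=\sigma$. So there are
nonzero $\xi,\kappa\in\M_p$ with
\begin{equation}\label{two}
\tau=\sigma\star\xi,\qquad \alpha\star\sigma=\tau\star\kappa .
\end{equation}

Multiplication by $|t|^p$ maps $\M_p$ onto $\M_0$ and preserves convolutions,
supports and symmetry. We may therefore take $p=0$. Let $f\in L^1(G)$ satisfy
$\sigma\star f\ge0$ and $\sigma\star\kappa\star f=\sigma\star q$ with
$q\in\M_0$. By (\ref{two}),
\[
\alpha\star(\sigma\star f)=\tau\star\kappa\star f
=\xi\star\sigma\star\kappa\star f=\xi\star\sigma\star q=\tau\star q.
\]
So $\sigma\star f\in\sigma\star\M_0$, by (\ref{cone}). This is (\ref{key}), a
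condition unaffected by normalizing $\sigma$ and $\kappa$.

If $\sigma$ is symmetric, then so is $\tau=\sigma\star\xi$. Hence Proposition 1
leaves three possibilities, each with some $k>0$ and $c\in G$.
\begin{itemize}
\item[(i)] $\tau\star\kappa=k\delta_c\star\tau$. Then
$k^{-1}\delta_{1/c}\star\sigma$ solves (\ref{res}), by (\ref{two}).
\item[(ii)] $\sigma=k\delta_c$. Then (\ref{two}) gives (\ref{triv}) with
$\varepsilon=\delta_1$, after rescaling $\kappa$.
\item[(iii)] $\sigma=k\delta_c\star\omega$. Then $\tau$ is symmetric, and
(\ref{two}) likewise gives (\ref{triv}) with $\varepsilon=\omega$.
\end{itemize}
If $\tau$ is not purely atomic, only (i) can occur. Finally, (\ref{res}) says
that $\delta_1-a\sigma_a$ is the inverse of $\alpha$ in the convolution algebra
$\M_p-\M_p$. So $\sigma_a$ is unique, and the proof is complete.

\medskip
\textit{Proof of Proposition 1.} In Steps 1--3 we identify $G$ with
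$\Rset\times\mathbb{Z}_2$ through $t=(-1)^je^u$, write it additively, and use
Lebesgue measure on each component. The characters
$(u,j)\mapsto e^{i\theta u}$ and $(u,j)\mapsto(-1)^je^{i\theta u}$,
$\theta\in\Rset$, form the \textit{even line} and the \textit{odd line}. The only
nontrivial real character is $\mathrm{sgn}(u,j)=(-1)^j$. We put
$\hat\mu(\chi)=\int\bar\chi\,d\mu$. A measure is symmetric exactly when its
transform vanishes on the odd line.

\textit{Step 1. If $|\hat\kappa(\chi)|<1$ and $\hat\sigma(\chi)\ne0$, then
$|\hat\sigma(\chi)|\ge\frac12$. If moreover $\chi=\mathrm{sgn}$, then
$|\hat\sigma(\chi)|=1$.}

The idea, as in P\'olya's theorem on positive polynomials, is to gain positivity
from a high power. If $\sigma\star f\ge0$, then
$\sigma\star\kappa^{\star l}\star f\ge0$ for all $l$. Since $\C$ contains the
nonnegative functions, $n$ applications of (\ref{key}) show that
\begin{equation}\label{iter}
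\sigma\star f\ge0\ \text{ and }\ \kappa^{\star n}\star f\ge0
\quad\text{imply}\quad f\in\C.
\end{equation}
Put $K=1/|\hat\sigma(\chi)|$ and $f_0=1+K\operatorname{Re}\chi$. Choose $n$ with
$K|\hat\kappa(\chi)|^n\le1$. For $\mu=\sigma$ and $\mu=\kappa^{\star n}$ we have
\[
\mu\star f_0=1+K\operatorname{Re}(\hat\mu(\chi)\chi)\ge0 .
\]
The function $f_0$ is not integrable, so we truncate it and correct the error.

Choose $B=[-r,r]\times\mathbb{Z}_2$ with $\mu(B)\ge\frac12$ for both measures
$\mu$. For bounded continuous $g$, let $g^\#(x)=\sup_{y\in B}|g(x+y)|$. Since
$g^\#(x-y)\ge|g(x)|$ for $y\in B$,
\begin{equation}\label{sharp}
2\,\mu\star g^\#\ge|g|.
\end{equation}
For $N\ge1$ let $w_N(u,j)=(2N)^{-1}(1-|u|/N)^+$. This function has integral $1$,
and $\int w_N\psi\to0$ for every nontrivial character $\psi$. For $y=(v,j)$ put
$d_{N,y}=w_N(\cdot-y)-w_N$. The bound $(2N)^{-1}$ on $w_N$ and its Lipschitz
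constant $(2N^2)^{-1}$ give
\[
\int d_{N,y}^\#\le\min\Big\{4(1+r),\ \frac{2|v|(N+|v|+r)}{N^2}\Big\}.
\]
Define
\[
g_{\mu,N}=\mu\star(w_Nf_0)-w_N\cdot(\mu\star f_0)
=\int d_{N,y}\,f_0(\cdot-y)\,\mu(dy).
\]
Then $g_{\mu,N}^\#\le(1+K)\int d_{N,y}^\#\,\mu(dy)$. By dominated convergence,
$\int g_{\mu,N}^\#\to0$ as $N\to\infty$. Now set
\[
f_N=w_Nf_0+2g_{\sigma,N}^\#+2g_{\kappa^{\star n},N}^\#\ \in L^1(G).
\]
By (\ref{sharp}), for both measures $\mu$,
\[
\mu\star f_N\ge w_N\cdot(\mu\star f_0)+g_{\mu,N}+|g_{\mu,N}|\ge0.
\]
Hence (\ref{iter}) gives $\sigma\star f_N=\sigma\star q_N$ with $q_N\ge0$. As
$\hat\sigma$ is nonzero at $\chi$ and at the trivial character,
\[
|\hat f_N(\chi)|=|\hat q_N(\chi)|\le q_N(G)=\int f_N .
\]
Note that $\chi$ is nontrivial, because $|\hat\kappa(\chi)|<1$. So the right side
tends to $1$. The left side tends to $K/2$ if $\chi\ne\mathrm{sgn}$, and to $K$
if $\chi=\mathrm{sgn}$. This proves Step 1.

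\textit{Step 2. If $\sigma$ is not symmetric and $\kappa$ is not a point mass,
then $\hat\sigma$ has no zeros.}

Suppose that $|\hat\kappa|<1$ on a dense subset of one of the two lines. By
Step 1 and continuity, $|\hat\sigma|$ takes values in $\{0\}\cup[\frac12,1]$ on
that line. The line is connected, and $\hat\sigma$ does not vanish identically on
it. So $\hat\sigma$ has no zeros there.

If $|\hat\kappa(\chi)|=1$, then $\chi$ is constant on the support of $\kappa$.
When the support contains two points with different first coordinates, only
countably many $\chi$ have this property, and the preceding argument applies to
both lines. Otherwise the support is $\{u\}\times\mathbb{Z}_2$, and
$|\hat\kappa|<1$ on the whole odd line. Then $\hat\sigma$ has no zeros on the odd
line, and Step 1 gives $|\hat\sigma(\mathrm{sgn})|=1$. Thus $\sigma$ is carried
by one component of $G$, and $|\hat\sigma|$ is the same function of $\theta$ on
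both lines. This proves Step 2.

\textit{Step 3. The case where $\sigma$ is not symmetric.}

Suppose that neither $\sigma$ nor $\kappa$ is a point mass. By Step 2,
$\sigma\star f=\sigma\star q$ implies $f=q$, so $\C$ consists of nonnegative
functions. We contradict (\ref{key}) by finding an $f$ that is negative on an
interval and satisfies $\sigma\star f\ge0$ and $\kappa\star f\ge0$.

For each $\mu\in\{\sigma,\kappa\}$ choose distinct points $x_1^\mu,x_2^\mu$ in
its support. Take $U=[-\delta,\delta]\times\{0\}$ so small that, for both $\mu$,
no translate of $U$ meets both $x_1^\mu+U$ and $x_2^\mu+U$. Let $b>0$ be the
smallest of the four numbers $\mu(x_i^\mu+U)$, and let $V$ be a compact set
containing the four sets $x_i^\mu+U+U$. Define
\[
g(x)=(\sigma+\kappa)(x+V),\qquad f=b^{-1}g\,1_{G\setminus U}-1_U .
\]
Both functions are integrable. Given $x$ and $\mu$, choose $i$ so that
$x_i^\mu+U$ misses $x+U$. For $y\in x_i^\mu+U$ we have $x-y\notin U$ and
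$x-y+V\supset x+U$. Therefore
\[
\mu\star(g1_{G\setminus U})(x)\ge b\,\mu(x+U)=b\,(\mu\star1_U)(x).
\]
Thus $\mu\star f\ge0$ for both $\mu$, while $f=-1$ on $U$. This is the required
contradiction.

\textit{Step 4. The case where $\sigma$ is symmetric.}

Return to multiplicative notation, and let $\mu_+$ be the image of a measure
$\mu$ under $t\mapsto|t|$. Then $\sigma=\sigma_+\star\omega$ and
$\kappa\star\omega=\kappa_+\star\omega$. We check (\ref{key}) for the pair
$\sigma_+,\kappa_+$. These measures act separately on the two half-lines, so it
suffices to consider $f$ carried by $(0,\infty)$. Suppose that
$\sigma_+\star f\ge0$ and $\sigma_+\star\kappa_+\star f=\sigma_+\star q$.
Convolving with $\omega$ and using (\ref{key}) for $\sigma,\kappa$, we get
$\sigma\star f=\sigma\star q'$ with $q'\ge0$. Hence
$\sigma_+\star f=\sigma_+\star q'_+$, as required. Since $\sigma_+$ is not
symmetric, Step 3 shows that $\sigma_+$ or $\kappa_+$ is a point mass. The proof
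is complete.

\medskip
\begin{rem}
Disregarding shifts is only a convenience. Suppose that the mappings are defined,
shift included, by the absolutely convergent integral (\ref{exp}). Since
$\sigma_a\le\tau$ and $a\sigma_a\star\tau\le\tau$, Fubini's theorem allows the
proof of (\ref{pairs}) to be repeated for L\'evy exponents. Thus (\ref{expl})
holds with equalities. For the necessity, replace $[0,0,\eta^z]$ by the law
$\nu_\eta$ with exponent
\[
\int_G\big(e^{it\langle y,z\rangle}-1-it\langle y,z\rangle1_{\{p>1\}}\big)\,\eta(dt).
\]
Then $\I_\gamma(\nu_\eta)=\nu_{\gamma\star\eta}$ exactly for
$\gamma,\eta\in\M_p$, and (\ref{cone}) follows as before.
\end{rem}

\begin{rem}
The uniqueness of $\sigma$ in Theorem 1(a) is akin to a result of Zhao (2026), by
which a positive kernel with finite second moment is determined by its range up
to a dilation and a factor. That result is not used here.
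\end{rem}

\medskip
We next describe the kernels for which (\ref{res}) can be solved. Part (iii)
below is in substance the classical correspondence between resolvents and
convolution semigroups; cf. Berg and Forst (1975), and the geometric infinite
divisibility of Klebanov, Maniya and Melamed (1984). We include a proof that
covers integrands of both signs.

\begin{thm}
Let $\tau$ satisfy (\ref{mom}), and put $m=m_p(\tau)$.
\begin{itemize}
\item[\emph{(i)}] Equation (\ref{res}) has a solution if and only if
$\tau=\sum_{n\ge1}a^{n-1}\sigma^{\star n}$ for some kernel $\sigma$, and then
$\sigma_a=\sigma$.
\item[\emph{(ii)}] There is $a^*(\tau)\in[0,\infty]$ such that (\ref{res}) has a
solution exactly when $a\le a^*(\tau)$.
\item[\emph{(iii)}] $a^*(\tau)=\infty$ if and only if
\[
|t|^p\,\tau(dt)=m\int_0^\infty e^{-u}\pi_u(dt)\,du
\]
for a weakly continuous convolution semigroup $(\pi_u)_{u>0}$ of probability
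measures on $G$.
\end{itemize}
\end{thm}

\textit{Proof.} As before we may take $p=0$. Suppose that $\sigma_a$ exists. Its
mass is $m/(1+am)<1/a$. For $0\le b<a$ the series
$\sigma'=\sum_{n\ge1}(a-b)^{n-1}\sigma_a^{\star n}$ therefore converges, and
\[
\sigma'\star(\delta_1-(a-b)\sigma_a)=\sigma_a .
\]
Convolving with $\delta_1+a\tau$ gives $\sigma'\star(\delta_1+b\tau)=\tau$. The
case $b=0$ proves one half of (i), and the other half is immediate. For $b>0$ we
see that $\sigma_b$ exists and $\sigma_b\ge\sigma_a$. Hence, if $a_n\uparrow a$
and all $\sigma_{a_n}$ exist, they decrease in total variation to a solution for
the weight $a$. This proves (ii).

If $\tau$ has the form in (iii), then $m\int_0^\infty e^{-(1+am)u}\pi_u\,du$
solves (\ref{res}), by the semigroup property. Conversely, let
$a^*(\tau)=\infty$, and put $\varphi=\hat\tau/m$ and $\Omega=\{\varphi\ne0\}$.
The normalization of $\sigma_a$ has transform
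\[
\varphi_a=\frac{(1+am)\varphi}{1+am\varphi},
\]
which tends to $1_\Omega$ as $a\to\infty$. By L\'evy's continuity theorem
$1_\Omega$ is continuous. For $u>0$, the compound Poisson transforms
$\exp[u(1+am)(\varphi_a-1)]$ converge to the continuous function
$1_\Omega\exp[u(1-1/\varphi)]$. This limit is therefore the transform of a
probability measure $\pi_u$. The $\pi_u$ form a weakly continuous semigroup, and
$\int_0^\infty e^{-u}\hat\pi_u\,du=\varphi$. This proves (iii).

\medskip
In practice the criterion is tested on moments. If $\sigma_a$ exists, then
\begin{equation}\label{mel}
m_s(\sigma_a)=\frac{m_s(\tau)}{1+a\,m_s(\tau)}\qquad
\text{whenever }m_s(\tau)<\infty,
\end{equation}
and the left side is convex in $s$. Conversely, for kernels on $(0,\infty)$,
(\ref{mel}) on an interval implies (\ref{res}), by uniqueness of Mellin
transforms.

\begin{prop}
Let $\tau$ satisfy (\ref{mom}). Equation (\ref{res}) has no solution in either of
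the following cases.
\begin{itemize}
\item[\emph{(i)}] $m_s(\tau)<\infty$ for all large $s$, and $\tau(|t|>1)>0$.
\item[\emph{(ii)}] $\tau$ is carried by $(0,1]$, and the right side of
(\ref{mel}) extends to a bounded, nonconstant, real-analytic function on $\Rset$.
\end{itemize}
\end{prop}

\textit{Proof.} Suppose that $\sigma_a$ exists. In case (i),
$m_s(\sigma_a)<1/a$ for all large $s$, so $\sigma_a$ is carried by $[-1,1]$. By
Theorem 2(i) so is $\tau$, a contradiction. In case (ii), $m_s(\sigma_a)$ is the
Laplace transform of a nonnegative measure on $[0,\infty)$. Such a transform is
singular at its abscissa of convergence, if the abscissa is finite; cf. Widder
(1941), Chapter II, Theorem 5b. Hence $m_s(\sigma_a)$ is finite and equal to the
given extension on all of $\Rset$. But a bounded convex function on $\Rset$ is
constant.

\medskip
For the class $L$ we obtain the exact range of dilations and weights for which
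the theorem of Iksanov, Jurek and Schreiber persists. Their theorem is the case
$a=c=1$.

\begin{cor}
Let $a>0$ and $c\ne0$. There is a kernel $\sigma$ such that, for all
$\nu\in ID_{\log}$,
\[
(T_c\I(\nu))^{\ast a}\ast\nu\in L\quad\text{iff}\quad\nu\in\Ra_\sigma ,
\]
if and only if
\[
e^{-1/(ae)}\le c\le1 .
\]
In that case one may take
$\sigma=\delta_c\star\lambda_\gamma\star\sum_{n\ge0}\eta^{\star n}$, where
$\gamma>0$ solves $\gamma c^\gamma=a$ and
$\eta(dt)=\gamma t^{\gamma-1}1_{(c,1)}(t)\,dt$.
\end{cor}

\textit{Proof.} Apply Theorem 1(a) to $\tau=\delta_c\star\lambda_0$, which has
domain $ID_{\log}$ and range $L$. If $c<0$, a solution $\sigma_a\le\tau$ would be
carried by the negative half-line. Then $\sigma_a\star\tau$ would charge the
positive half-line, contrary to (\ref{res}). If $c>1$, Proposition 2(i) applies.

Let $c=e^{-h}$ with $h\ge0$. The right side of (\ref{mel}) is
\[
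\frac{c^s}{s+ac^s}=\frac1{se^{hs}+a}.
\]
If $ah>1/e$, then $se^{hs}+a\ge a-1/(eh)>0$ on $\Rset$, and Proposition 2(ii)
applies. If $ah\le1/e$, then $\gamma e^{-h\gamma}=a$ has a positive root. We have
$m_0(\eta)=1-c^\gamma<1$ and
\[
(s+\gamma)(1-m_s(\eta))=s+ac^s .
\]
So the stated $\sigma$ satisfies (\ref{mel}) for all $s>0$, which completes the
proof.

\begin{rem}
The constant $1/e$ is the classical threshold for positive solutions of the delay
equation $y'(x)=-ay(x-h)$; cf. Gy\H{o}ri and Ladas (1991). In the variable
$x=-\log t$, (\ref{res}) is the integrated form of that equation.
\end{rem}

\medskip
\textbf{3. Examples of mappings with and without the factorization property.}

\textbf{A.} 1. \textit{Power kernels.} For $\tau=\lambda_\beta$ with $\beta>-2$,
(\ref{mel}) gives $\sigma_a=\lambda_{\beta+a}$ for every $a>0$. The case
$\beta=0$, $a=1$ is the theorem of Iksanov, Jurek and Schreiber (2004). The case
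$a=\beta>0$ is that of Czy\.zewska-Jankowska and Jurek (2011).

2. \textit{Subordinators.} Let $S$ be a nonzero subordinator with Laplace
exponent $\psi$, and let $\tau(A)=\int_0^\infty P(e^{-S_u}\in A)\,du$. Then
$m_s(\tau)=1/\psi(s)$ for $s>0$. For every $a>0$, (\ref{res}) is solved by
\[
\sigma_a(A)=\int_0^\infty e^{-au}P(e^{-S_u}\in A)\,du .
\]
The class $L$ corresponds to $S_u=u$.

\medskip
\textbf{B.} For the next mappings the threshold $a^*$ can be finite. By
Theorem 1(a), no random integral at all describes $\F_a(\tau)$ when $a>a^*$.

1. \textit{The class $L^f$.} The class $L^f=\I(\J(ID_{\log}))$ of Iksanov, Jurek
and Schreiber has kernel $\lambda_0\star\lambda_1$. The right side of (\ref{mel})
is $1/(s^2+s+a)$. For $a\le\frac14$ the solution is
\[
\sigma_a=\lambda_{\beta_+}\star\lambda_{\beta_-},\qquad
\beta_\pm=\tfrac12\pm\sqrt{\tfrac14-a}.
\]
For $a>\frac14$ Proposition 2(ii) applies. Hence $a^*=\frac14$. In particular,
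the unweighted factorization theorem for $L$ has no analogue for $L^f$.

2. \textit{Urbanik classes.} For $q>0$ let
\[
\tau_q(dt)=\Gamma(q)^{-1}(-\log t)^{q-1}t^{-1}1_{(0,1)}(t)\,dt ,
\]
so that $m_s(\tau_q)=s^{-q}$. For $q=n+1$ this is the kernel of $\I^{n+1}$, the
mapping that represents the Urbanik class $L_n$. If $q\le1$, then $a^*=\infty$,
by A.2 with $\psi(s)=s^q$. If $q>1$, the function $1/(s^q+a)$ is strictly
decreasing on $(0,\infty)$ and its derivative tends to $0$ as $s\downarrow0$. It
is therefore not convex, and $a^*=0$. So $\I$ is the only one of the mappings
$\I,\I^2,\I^3,\dots$ that has a factorization theorem, whatever the weight.

3. \textit{The Goldie--Steutel--Bondesson and Thorin classes.} Their kernels are
$e^{-t}dt$ and $t^{-1}e^{-t}dt$ on $(0,\infty)$; cf. Barndorff-Nielsen, Maejima
and Sato (2006). For both, $a^*=0$ by Proposition 2(i).

\medskip
\textbf{C.} \textit{Hypothesis (\ref{mom}) cannot be omitted.} Take $E=\Rset$ and
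$a=1$, and let
\[
\ell(dt)=t^{-2}1_{(0,\infty)}(t)\,dt,\qquad
\tau=\omega\star\lambda_{-1}+\ell,\qquad \sigma=\omega\star\lambda_0 .
\]
The kernel $\tau$ has no atoms and integrates $1\wedge t^2$, but all its moments
are infinite. We show that (\ref{fac}) holds although (\ref{res}) has no
solution.

For a measure $M$ on $G$, the measure $\ell M$ has density $c_\pm x^{-2}$ on
$\{\pm x>0\}$, where $c_\pm=\int_{\pm x>0}|x|\,M(dx)$. Hence $\D_\tau$ consists
of the laws with $R=0$ and $m_1(M)<\infty$. Also
$\sigma\star\ell=\omega\star\ell$. Together with
$\lambda_0+\lambda_0\star\lambda_{-1}=\lambda_{-1}$, this gives
\begin{equation}\label{sym}
\sigma+\sigma\star\tau=\omega\star\tau .
\end{equation}
If $M=\sigma N$, then $M+\tau M=\tau(\omega N)$ by (\ref{sym}). This proves that
$\Ra_\sigma\cap\D_\tau\subset\F_1(\tau)$.

Conversely, let $M+\tau M=\tau N$ for L\'evy measures $M$, $N$ and $\tau N$.
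Comparing odd parts, we see that $M-T_{-1}M$ is a multiple of
$\mathrm{sgn}(x)\,x^{-2}dx$. Since $m_1(M)<\infty$, the multiple is zero and $M$
is symmetric. So the same equation holds with $\omega\star\tau$ in place of
$\tau$. By (\ref{sym}), $\sigma$ solves (\ref{res}) for the kernel
$\omega\star\tau$, and (\ref{pairs}) gives $M=\sigma N$. This proves (\ref{fac}).

Finally, a solution $M$ of (\ref{res}) for $\tau$ would satisfy
$M+\tau M=\tau\delta_1$. By the last paragraph $M$ would be symmetric, and then
so would $\tau$, which is false. Thus Theorem 1 does not extend to kernels
without a finite moment, and we do not classify those kernels here.

\medskip
\begin{center}\textbf{REFERENCES}\end{center}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

A. Araujo and E. Gin\'e (1980). \textit{The Central Limit Theorem for Real and
Banach Valued Random Variables.} Wiley, New York.

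O. E. Barndorff-Nielsen, M. Maejima and K. Sato (2006). Some classes of
multivariate infinitely divisible distributions admitting stochastic integral
representations. \textit{Bernoulli} 12, 1--33.

O. E. Barndorff-Nielsen, J. Rosi\'nski and S. Thorbj\o rnsen (2008). General
$\Upsilon$-transformations. \textit{ALEA} 4, 131--165.

C. Berg and G. Forst (1975). \textit{Potential Theory on Locally Compact Abelian
Groups.} Springer, Berlin.

A. Czy\.zewska-Jankowska and Z. J. Jurek (2011). Factorization property of
generalized s-selfdecomposable measures and class $L^f$ distributions.
\textit{Theory Probab. Appl.} 55, 692--698.

I. Gy\H{o}ri and G. Ladas (1991). \textit{Oscillation Theory of Delay
Differential Equations.} Clarendon Press, Oxford.

A. M. Iksanov, Z. J. Jurek and B. M. Schreiber (2004). A new factorization
property of the selfdecomposable probability measures. \textit{Ann. Probab.} 32,
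1356--1369.

M. Jacobsen, T. Mikosch, J. Rosi\'nski and G. Samorodnitsky (2009). Inverse
problems for regular variation of linear filters, a cancellation property for
$\sigma$-finite measures and identification of stable laws. \textit{Ann. Appl.
Probab.} 19, 210--242.

Z. J. Jurek (1985). Relations between the s-selfdecomposable and selfdecomposable
measures. \textit{Ann. Probab.} 13, 592--608.

Z. J. Jurek (2008). A calculus on L\'evy exponents and selfdecomposability on
Banach spaces. arXiv:0811.3752.

Z. J. Jurek (2012). Calculus on random integral mappings $I^{h,r}_{(a,b]}$ and
their domains. arXiv:1210.5990.

Z. J. Jurek and W. Vervaat (1983). An integral representation for
selfdecomposable Banach space valued random variables. \textit{Z. Wahrsch. verw.
Gebiete} 62, 247--262.

L. B. Klebanov, G. M. Maniya and I. A. Melamed (1984). A problem of Zolotarev and
analogs of infinitely divisible and stable distributions in a scheme for summing
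a random number of random variables. \textit{Theory Probab. Appl.} 29, 791--794.

K. Sato (2007). Transformations of infinitely divisible distributions via
improper stochastic integrals. \textit{ALEA} 3, 67--110.

D. V. Widder (1941). \textit{The Laplace Transform.} Princeton University Press.

G. Zhao (2026). Stochastic operator algebras: intrinsic cumulant geometry.
arXiv:2606.29292.
\par}

\end{document}
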